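# Exact Quantum Many-Body Scar Towers at Finite Temperature in Rydberg-Blockaded Atom Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $PXP$ model of Rydberg-blockaded atoms has exact scar eigenstates on the chain and on the square and cubic lattices, but the known ones all have vanishing energy per atom and hence infinite temperature. We show that the same Hamiltonian, with no added terms, has exact scars at *finite* temperature on the cubic lattice and in every higher dimension. For $N$ atoms with open or periodic boundaries, we construct $2^M$ orthogonal area-law eigenstates, where $M\simeq N/18$. Their energies run from $-M$ to $M$ in equal steps, they give perfect revivals, and they provably violate the strong eigenstate thermalization hypothesis. The building block is a resonating ring of four singlets that shields one freely oscillating atom. On the square lattice we prove that this mechanism cannot give extensive energies, and we find exact eigenstates at $E=\pm2$ on the torus. In high dimensions, exact scar towers cover asymptotically the whole spectrum.

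---

*Introduction.—* The strong eigenstate thermalization hypothesis (ETH) asserts that every eigenstate of a generic many-body Hamiltonian looks locally thermal [1]. Long-lived oscillations in a Rydberg atom chain [2] were traced to a tower of exceptions, the quantum many-body scars of the $PXP$ model [3]. That tower is known only numerically and through approximations.

Lin and Motrunich [4] gave the first exact scars of this model. They found two matrix product states at $E=0$ on the ring and four at $E=0,\pm\sqrt2$ on the open chain, and they used variational quasiparticles to approximate the rest of the tower. Further exact zero modes have since been found on the chain [5], along with a volume-entangled zero mode in any dimension [6]. Longer blockade ranges [7] and a decorated chain [8] also have exact states with energies of order one. Exact towers are known in other models [9], including higher-spin versions of the $PXP$ model [10].

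The work closest to ours is by Lin, Calvera, and Hsieh [11]. They kept one sublattice empty by covering the other with singlets, and obtained exponentially many zero modes on the square and cubic lattices. A square array cut at $45^\circ$ has unpaired atoms, which give integer energies, but their number grows only with the perimeter. To our knowledge, every exact eigenstate reported for the spin-1/2 $PXP$ model on a hypercubic lattice has $E/N\to0$ in the bulk limit. These states therefore test the ETH only at $T=\infty$.

Here we construct exact scars throughout an interval of nonzero energy densities in every dimension $d\ge3$. We use the empty sublattice and the unpaired atoms of Ref. [11]. The new ingredient is an interference between two singlet coverings, which frees a finite fraction of the atoms in the bulk. No single covering can do this. The resulting quasiparticles are exact at any density. All proofs are given in the Supplemental Material (SM).

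*Constrained Hilbert space and Hamiltonian.—* Take an $L_1\times\dots\times L_d$ hypercubic array of $N$ atoms, with all $L_i$ even. Each direction may be open or, if $L_i\ge4$, periodic. An atom is in its ground state $|0\rangle$ or its Rydberg state $|1\rangle$, and neighboring atoms are never both excited. The Hamiltonian is

$$H=\sum_x X_x\prod_{y\in\partial x}P_y, \tag{1}$$

where $X=|0\rangle\langle1|+|1\rangle\langle0|$, $P=1-n=|0\rangle\langle0|$, and $\partial x$ is the set of neighbors of $x$. The spectrum is symmetric about $E=0$. Every allowed configuration is connected to the empty one by $H$.

Let $A$ be a set of mutually nonadjacent sites, and let $B$ be its complement. Unless stated otherwise, $A$ and $B$ are the two sublattices. We treat the atoms of $A$ as spins, with $S^x=\frac12\sum_aX_a$ and $S^z=\sum_a(n_a-\frac12)$. Let $\Pi_b$ project the spins in $A_b=A\cap\partial b$ onto their maximal total spin, and define

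$$\mathcal K=\big\{|\psi\rangle_A|0\cdots0\rangle_B:\ \Pi_b|\psi\rangle=0\ \text{ for all } b\in B\big\}. \tag{2}$$

This space is SU(2) invariant, $H$ acts on it as $2S^x$, and it contains *every* eigenstate in which $B$ is empty (SM, Sec. I). A multiplet of spin $S$ in $\mathcal K$ is thus an exact tower with energies $-2S,-2S+2,\dots,2S$.

Equation (2) has the form of a projector embedding [12], although here the projectors follow from $H$ itself. It is the ground-state condition of a Klein-type magnet [13], which for $d=2$ is the Batista–Trugman model [14]. Such magnets can have ground states beyond the usual valence-bond coverings [15]. We need one with extensive spin.

Products of singlets and single-atom states cannot provide it. In such a product, every $A_b$ must contain a complete singlet. Two sites have at most two common neighbors, so at least $|B|/2$ singlets are required. These use up all of $A$ and leave $S=0$.

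*Exact scar states in three and more dimensions.—* Consider a $3\times3\times2$ cell, with its nine $B$ sites shown as dots:

$$
\text{upper layer: }\ \begin{matrix}c_2&\cdot&c_1\\ \cdot&o&\cdot\\ c_3&\cdot&c_4\end{matrix}
\qquad\qquad
\text{lower layer: }\ \begin{matrix}\cdot&f_2&\cdot\\ f_3&\cdot&f_1\\ \cdot&f_4&\cdot\end{matrix}
$$

The sites $f_1,c_1,f_2,\dots,c_4$ form a ring around the central column. Write $[c,f]=(|1_c0_f\rangle-|0_c1_f\rangle)/\sqrt2$ for a singlet, and take indices modulo 4. The ring has two singlet coverings, and we use their difference:

$$|D_1\rangle=\bigotimes_{i=1}^4[c_i,f_i],\qquad |D_2\rangle=\bigotimes_{i=1}^4[c_i,f_{i+1}],\qquad |W\rangle=\frac{2}{\sqrt7}\big(|D_1\rangle-|D_2\rangle\big). \tag{3}$$

Each covering blockades the eight outer $B$ sites. It also blockades the central $B$ site, except in the one configuration where all four $f_i$ are empty. That configuration cancels in $|W\rangle$. Eight atoms therefore blockade *nine* sites, and the atom $o$ is left free.

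Now let $d\ge3$ and $L_1,L_2\ge6$. We can tile the lattice with

$$M=2\Big\lfloor\frac{L_1}{6}\Big\rfloor\Big\lfloor\frac{L_2}{6}\Big\rfloor\frac{N}{L_1L_2} \tag{4}$$

such cells and with elementary $2\times2$ plaquettes. If $6$ divides $L_1$ and $L_2$, no plaquettes are needed and $M=N/18$. Put a singlet on the two $A$ sites of each plaquette. With $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, define

$$|\Psi_{\mathbf s}\rangle=|0\cdots0\rangle_B\otimes\bigotimes_{\text{plaquettes}}[a,a']\otimes\bigotimes_{j=1}^M|W\rangle_j|s_j\rangle_{o_j},\qquad \mathbf s\in\{+,-\}^M. \tag{5}$$

Our main result (SM, Sec. II) is that these $2^M$ orthonormal states are exact eigenstates for all the boundary conditions above:

$$H|\Psi_{\mathbf s}\rangle=\Big(\sum_{j=1}^Ms_j\Big)|\Psi_{\mathbf s}\rangle. \tag{6}$$

The energy $M-2k$ occurs $\binom Mk$ times. As all sides grow, the energy densities fill the interval $[-\frac1{18},\frac1{18}]$, with exponentially many states at each interior value. The single-atom operator $|+\rangle\langle-|_{o_j}$ creates an exact quasiparticle of energy 2.

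The entanglement entropy of any region is at most $4\ln2$ per tile cut by its boundary, so the states obey an area law. The construction needs only a tiling, so it also applies to a bilayer of the square lattice. It applies as well to a $3\times2\times L$ tube with $L$ a multiple of 6, where it gives matrix product states of bond dimension at most 4.

If the free atoms start in $|0\rangle$, then

$$\langle n_{o_j}(t)\rangle=\sin^2t,\qquad |\langle\psi(0)|\psi(t)\rangle|^2=\cos^{2M}t. \tag{7}$$

The revivals are perfect, and the excitation density oscillates forever with an amplitude that stays finite as $N\to\infty$.

The span of the states (5) remains invariant if we add detunings and complex Rabi frequencies that depend on time and position. They need only be uniform on each ring and on each plaquette singlet. Each free atom then evolves as if it were isolated.

*Violation of the ETH at finite temperature.—* For a bond $(x,x')$, let

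$$G_{xx'}=\prod_{y\in\partial x\cup\partial x'}P_y .$$

One end of the bond lies in $B$ and always has an excited neighbor. Hence $G_{xx'}=0$ on $\mathcal K$ for every bond.

Compare this with the Gibbs state of mean energy $eN$, where $|e|<1/2$. We prove (SM, Sec. III) that its inverse temperature $\beta$ satisfies

$$\frac{|e|}{4}\le|\beta|\le\frac{\ln2}{1/2-|e|},\qquad\text{and that}\qquad \langle G_{xx'}\rangle_\beta\ge\big(2\exp|\beta|\big)^{-4d}. \tag{8}$$

These bounds do not depend on the system size. The scars with $e<0$ thus have a finite positive temperature, and those with $e>0$ a finite negative one. All of them violate the strong ETH. The violation persists after averaging $G$ over all bonds, so it is not merely a consequence of broken translation symmetry. The space $\mathcal K$ is an exponentially small fraction of the Hilbert space.

*Exact scar states on the square lattice.—* Three is the lowest dimension in which this mechanism gives extensive energies. On a chain of more than four sites, $\mathcal K$ is trivial. For $d=2$, let $A$ be *any* set of mutually nonadjacent sites. We prove (SM, Sec. IV) that every eigenstate with excitations only on $A$ has

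$$E=0\ \ \text{(open boundaries)},\qquad |E|\le2(L_1+L_2)\ \ \text{(any boundaries)}. \tag{9}$$

Nonzero energies do occur on the $L\times L$ torus, for every even $L\ge4$. View $A$ as the edges of a coarser square lattice, and $B$ as its vertices and faces. Let $U$ and $V$ be the signed vertex–edge and face–edge incidence matrices. Obtain $U'$ and $V'$ by deleting one row from each, and set

$$|\Theta\rangle=\sum_{T\subset A,\ |T|=L^2/4-1}\det U'_T\,\det V'_T\,|T\rangle. \tag{10}$$

Here $|T\rangle$ has its excitations on $T$, and the subscript selects the columns in $T$. This state is nonzero and generates a spin-1 multiplet in $\mathcal K$ (SM, Sec. V). It therefore gives exact eigenstates at $E=0,\pm2$, without any boundary. Reference [11] found numerical outliers at $E=\pm2$ on the $6\times6$ torus. We have not checked whether they coincide with these states.

*Exact scar states in high dimensions.—* The fraction $1/18$ is not a limit of the mechanism. For all sufficiently large $d$, the space $\mathcal K$ contains eigenstates at every even integer energy with

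$$|E|\le\frac N2\Big(1-\frac{11\ln d}{d}\Big). \tag{11}$$

These states are products over unit hypercubes, so they also obey an area law. Moreover, $\dim\mathcal K\ge[2-O(d^{-2})]^{N/2}$. The proof (SM, Sec. VI) adapts the quantum Lovász local lemma [16] and is not constructive. In every dimension we also have

$$\|H\|\le\frac N2\sqrt{1+d^{-1/2}}. \tag{12}$$

The fraction of the spectral width covered by exact scar towers therefore tends to one as $d\to\infty$. On a large cubic lattice, the explicit tower (5) already covers more than one twelfth of it.

*Conclusions.—* The undeformed $PXP$ model in $d\ge3$ has exponentially many exact area-law scars at finite temperature. They come with exact quasiparticles and perfect revivals, and the basic cell has only 18 atoms.

Our results concern ideal nearest-neighbor blockade, and we make no claim about van der Waals tails. They also do not decide whether the single chain or the single square layer has exact scars at finite temperature. Equation (9) shows that on the square lattice such states would have to excite some pair of adjacent sites, in different configurations. The largest energy density in $\mathcal K$ on the cubic lattice is another open question.

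---

## Supplemental Material

### I. Proof of the structure of the space $\mathcal K$

Let $Q_b=\prod_{a\in A_b}P_a$. All neighbors of a site in $A$ lie in $B$, so

$$H\,|\psi\rangle|0\rangle_B=\big(2S^x|\psi\rangle\big)|0\rangle_B+\sum_{b\in B}\big(Q_b|\psi\rangle\big)|1_b\rangle_B. \tag{S1}$$

The state $|0\cdots0\rangle$ on $A_b$ has maximal spin, so $\Pi_b\psi=0$ implies $Q_b\psi=0$. Each $\Pi_b$ commutes with the total spin. Hence $\mathcal K$ is SU(2) invariant, and $H=2S^x$ on it.

Conversely, suppose $\psi$ lies in an $H$-invariant subspace in which $B$ is empty. By Eq. (S1), $Q_b\exp(-2itS^x)\psi=0$ for all $t$. Thus $\psi$ has no component along $(\cos t|0\rangle+i\sin t|1\rangle)^{\otimes A_b}$. These vectors span the range of $\Pi_b$, so $\psi\in\mathcal K$.

If some $A_b$ has fewer than two sites, then $\Pi_b=1$ and $\mathcal K=\{0\}$. On a chain, a nonzero state of $\mathcal K$ would therefore need a singlet across every $b$. For more than four sites, this would put one atom in two different singlets, which is impossible.

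When $A$ is a sublattice, choose $cN$ sites $b$ with disjoint neighborhoods, where $c=c(d)>0$. This gives

$$\dim\mathcal K\le2^{N/2}\big[1-(2d+1)4^{-d}\big]^{cN},$$

whereas the constrained Hilbert space has dimension at least $2^{N/2}$.

We will also use the polynomial

$$F_\psi(z)=\Big[\bigotimes_{a\in A}\big(\langle0|+z_a\langle1|\big)\Big]|\psi\rangle=\sum_{T\subset A}\langle T|\psi\rangle\prod_{a\in T}z_a. \tag{S2}$$

The vectors $(|0\rangle+z|1\rangle)^{\otimes k}$ span the maximal-spin space of $k$ spins. Hence $\Pi_b\psi=0$ if and only if $F_\psi$ vanishes whenever the variables of $A_b$ are all equal. A state with $n$ excitations gives a homogeneous polynomial of degree $n$, and $S^-$ acts as $\sum_a\partial/\partial z_a$.

### II. Proof of exact scar states in $d\ge3$

We first construct the tiling. In the $(1,2)$ plane, divide a rectangle with sides $6\lfloor L_1/6\rfloor$ and $6\lfloor L_2/6\rfloor$ into $3\times3$ squares. Divide the remainder into $2\times2$ plaquettes. Pair consecutive layers in direction 3, so that the $3\times3$ squares form cells, and repeat this for all values of the other coordinates. This gives Eq. (4).

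The central column of each cell contains exactly one $A$ site. We call its layer the upper one, so that the cell is as drawn in the main text. Within a cell, the $B$ sites have the following neighbors:

| $B$ site | Neighbors in the cell |
|---|---|
| below $c_i$ | $f_i,\ c_i,\ f_{i+1}$ |
| above $f_i$ | $c_{i-1},\ f_i,\ c_i,\ o$ |
| below $o$ | $f_1,\ f_2,\ f_3,\ f_4,\ o$ |

Each neighborhood in the first two rows contains a complete singlet of $D_1$ and a complete singlet of $D_2$. A singlet always carries one excitation. These eight $B$ sites therefore have an excited neighbor in every configuration of $W$.

For the last row, note that

$$\prod_iP_{f_i}|D_1\rangle=\prod_iP_{f_i}|D_2\rangle=\tfrac14\,|1111\rangle_c|0000\rangle_f .$$

It follows that $\prod_iP_{f_i}|W\rangle=0$. Finally, both $B$ sites of a plaquette are adjacent to both atoms of its singlet.

Thus $Q_b\Psi_{\mathbf s}=0$ for every $b$. Bonds between tiles only add projectors to $Q_b$, so the boundary conditions play no role. The rings and the plaquette pairs have total spin zero. Equation (S1) therefore reduces to $H\Psi_{\mathbf s}=\sum_jX_{o_j}\Psi_{\mathbf s}$, which proves Eqs. (6) and (7).

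For the normalization, each $D_i$ consists of 16 configurations with amplitudes $\pm\frac14$. The two coverings share only the configuration with all $c_i$ excited and the one with all $f_i$ excited, each with amplitude $+\frac14$. Hence $\|D_1-D_2\|^2=\frac{28}{16}$, and $W$ is a unit vector.

A ring has eight spins, so its entropy across any cut is at most $4\ln2$. A cut across the tube severs at most one singlet in each covering, so its Schmidt rank is at most $2+2$.

For the driven Hamiltonian

$$\sum_x\Big[\big(\Omega_x|1\rangle\langle0|_x+\text{H.c.}\big)\prod_{y\in\partial x}P_y+\Delta_xn_x\Big],$$

the terms on $B$ still annihilate the states (5). Uniform terms on a ring or a plaquette pair act as a total-spin operator plus a constant. They contribute only an overall phase.

### III. Proof of the thermal bounds

Let $\Lambda$ be the full lattice. For a set of sites $Y$, let $Z_Y(\beta)$ be the partition function of Eq. (1) on the subgraph induced by $Y$.

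For any projector $Q$, Jensen's inequality in an eigenbasis of $QHQ$ gives

$$\operatorname{Tr}\big[Q\exp(-\beta H)\big]\ge\operatorname{Tr}_{\operatorname{ran}Q}\exp(-\beta QHQ). \tag{S3}$$

If $Q$ requires certain sites to be empty, then $QHQ$ is the $PXP$ Hamiltonian on the remaining sites. Consequently $Z_{Y'}\le Z_Y$ whenever $Y'\subset Y$.

Set $R=\partial x\cup\partial x'$, so that $|R|\le4d$. By Eq. (S3),

$$\operatorname{Tr}\big[G_{xx'}\exp(-\beta H)\big]\ge Z_{\Lambda\setminus R}.$$

Now delete from $H$ the terms that flip atoms in $R$. This changes $H$ by at most $|R|$ in norm. The remaining operator conserves the configuration on $R$. In each of these at most $2^{|R|}$ sectors, it is the $PXP$ Hamiltonian on a subset of $\Lambda\setminus R$. Hence

$$Z_\Lambda\le\big(2\exp|\beta|\big)^{|R|}\,Z_{\Lambda\setminus R}.$$

Dividing the last two inequalities proves the bound on $\langle G_{xx'}\rangle_\beta$.

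Next, $g(\beta)=\ln Z_\Lambda(\beta)$ is even and convex, so we may take $\beta>0$. Then $g'(\beta)=|e|N$, and

$$g(\beta)-g(0)\le\beta|e|N\le g(2\beta)-g(\beta)\le g(2\beta)-g(0). \tag{S4}$$

We have $g(0)\le N\ln2$ and $g(\beta)\ge\ln Z_A\ge N\beta/2$. The first inequality in (S4) then gives $\beta(\frac12-|e|)\le\ln2$. It also shows that every $|e|<\frac12$ is attained at a finite $\beta$.

For the lower bound on $\beta$, write $H=H_A+H_B$ according to the sublattice being flipped. At a fixed configuration of $B$, the operator $H_A$ describes at most $N/2$ free spins. Therefore

$$\operatorname{Tr}\exp(-2\beta H_A)\le Z_\Lambda(0)\,(\cosh2\beta)^{N/2},$$

and the same holds for $H_B$. The Golden–Thompson and Cauchy–Schwarz inequalities give

$$g(\beta)-g(0)\le\tfrac N2\ln\cosh2\beta\le N\beta^2.$$

Inserting this into (S4) yields $|e|\le4\beta$.

### IV. Proof of the energy bound on the square lattice

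**Lemma.** Consider $r$ sets of variables with the following properties:

1. Each set has at least two elements.
2. Any two sets share at most one element.
3. Every nonempty subfamily contains a set that shares at most two of its elements with the rest of that subfamily.

Suppose a nonzero polynomial $F$ vanishes whenever the variables of any one set are all equal. Then $\deg F\ge r$.

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Choose a set $C$ and distinct elements $u,v\in C$ such that no other element of $C$ belongs to another set.

Suppose first that $F$ depends on some $z_a$ with $a\in C\setminus\{u,v\}$. Let $F'$ be the coefficient of the highest power of $z_a$. The other $r-1$ conditions do not involve $z_a$, so $F'$ satisfies them.

Otherwise $F$ vanishes whenever $z_u=z_v$, so $F=(z_u-z_v)F'$. No other set contains both $u$ and $v$. Hence $z_u-z_v$ is not identically zero on any of the other $r-1$ linear subspaces, and $F'$ vanishes on each of them.

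In both cases $F'\neq0$ and $\deg F'\le\deg F-1$, which completes the induction. ∎

Let an eigenstate of energy $E$ have excitations only on $A$. It lies in $\mathcal K$, so every $A_b$ has at least two sites. By SU(2) invariance, $\mathcal K$ also contains a nonzero state with $2S^z=-|E|$. The polynomial of that state has degree

$$n=\frac{|A|-|E|}{2}.$$

The lattice has a perfect matching, so $|A|\le N/2\le|B|$. Either the even rows or the odd rows therefore contain at least $N/4$ sites of $B$. Call this set of sites $B_0$.

Consider open boundaries first. Two sites of $B_0$ have a common neighbor only if they differ by $(\pm2,0)$ or $(0,\pm2)$, and then they have exactly one. In any subset of $B_0$, take the rightmost site of the highest row. It can share only its left and lower neighbors. The Lemma thus applies to the sets $A_b$ with $b\in B_0$. It gives $n\ge N/4\ge|A|/2$, so $E=0$.

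If one or both directions are periodic, first discard the sites of $B_0$ in the outermost rows and columns of the box. There are at most $L_1+L_2$ of them. The remaining neighborhoods do not wrap around, so the same argument gives $n\ge N/4-L_1-L_2$. This proves Eq. (9).

### V. Proof of exact eigenstates on the torus

Write $L=2m$, with indices $i,j$ taken modulo $m$. The coarse lattice has vertices $(2i,2j)$ and faces $(2i+1,2j+1)$. Its edges are $h_{ij}=(2i+1,2j)$ and $v_{ij}=(2i,2j+1)$.

Orient the edges along the positive axes and the faces counterclockwise. The row of $U$ or $V$ labeled by $b$ is supported on $\partial b$. The rows of each matrix sum to zero. Also $UV^{\mathsf T}=0$, because the boundary of a face is a closed loop.

The $m^2\times m^2$ matrix

$$\mathcal M(z)=U\operatorname{diag}(z)\,V^{\mathsf T}$$

has zero row and column sums, so all its cofactors are equal. By the Cauchy–Binet formula, their common value is $\pm F_\Theta(z)$.

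If $z$ is constant on $\partial b$, then the row or column of $\mathcal M$ labeled by $b$ is a multiple of the corresponding row or column of $UV^{\mathsf T}$. It therefore vanishes, and so $F_\Theta=0$. This shows that $\Theta\in\mathcal K$.

Adding a common constant to all $z_a$ leaves $\mathcal M$ unchanged, so $S^-\Theta=0$. The state has $m^2-1$ excitations on $2m^2$ sites, so $S^z=-1$. It is thus a lowest-weight vector of spin 1, provided it is nonzero.

The determinant $\det U'_T$ equals $\pm1$ when $T$ is a spanning tree of the coarse lattice. Likewise, $\det V'_T=\pm1$ when the edges dual to $T$ form a spanning tree of the dual lattice. Take

$$T=\{h_{ij}:i\ne j\}\cup\{v_{ii}:1\le i\le m-1\}.$$

Its horizontal edges form a spanning path in each row of vertices. Their duals form a spanning path in each column of faces. The edge $v_{ii}$ joins rows $i$ and $i+1$, and its dual joins columns $i-1$ and $i$. Both graphs are therefore spanning trees, and $\Theta\ne0$.

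### VI. Proof of the results in high dimensions

**Existence of the towers.** Tile the lattice by unit hypercubes of $2^d$ sites. A tensor product of states satisfying Eq. (2) within each cube also satisfies it on the full lattice, since maximal spin on $A_b$ implies maximal spin on every subset of $A_b$. It is enough to study one cube.

In a cube, $|A|=|B|=\nu=2^{d-1}$. Each $A_b$ has $d$ sites and overlaps $\Delta=\binom d2$ other neighborhoods.

We follow the argument of Ref. [16], with a weight for each excitation. Let $\hat n=\sum_an_a$ and $\zeta>0$. For an $\hat n$-invariant subspace $\mathcal V$, define

$$\mu(\mathcal V)=(1+\zeta)^{-\nu}\operatorname{Tr}_{\mathcal V}\zeta^{\hat n}.$$

This function is monotone, and it is multiplicative for conditions on disjoint sets of spins. Counting dimensions at each value of $\hat n$ gives

$$\mu(\mathcal V+\mathcal V')+\mu(\mathcal V\cap\mathcal V')=\mu(\mathcal V)+\mu(\mathcal V').$$

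Write $K_J=\bigcap_{b\in J}\ker\Pi_b$. A single constraint has $\mu(K_b)=1-p$, where

$$p=\frac{1+\zeta+\dots+\zeta^d}{(1+\zeta)^d}.$$

Set $q=1/(\Delta+1)$, and assume that $p\le q(1-q)^\Delta$. We claim that

$$\mu(K_{J\cup\{b\}})\ge(1-q)\,\mu(K_J)\qquad\text{for all } J \text{ and } b\notin J.$$

We prove this by induction on $|J|$. Let $J'\subset J$ consist of the sites whose neighborhoods are disjoint from $A_b$. Then

$$
\begin{aligned}
\mu(K_J)-\mu(K_J\cap K_b)&=\mu(K_J+K_b)-\mu(K_b)\\
&\le\mu(K_{J'}+K_b)-\mu(K_b)\\
&=p\,\mu(K_{J'})\le p\,(1-q)^{-\Delta}\mu(K_J)\le q\,\mu(K_J).
\end{aligned}
$$

The last line uses the induction hypothesis at most $\Delta$ times. This proves the claim, and hence

$$\mu(K_B)\ge(1-q)^\nu. \tag{S5}$$

Since $q(1-q)^\Delta\ge q/3$, the assumption on $p$ holds for large $d$ whenever $p=o(d^{-2})$.

For $\zeta=1$ we have $p=(d+1)2^{-d}$. Equation (S5), applied to each cube, then gives $\dim\mathcal K\ge[2(1-q)]^{N/2}$.

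Now take $\zeta=3\ln d/d$, for which $p=(1+o(1))d^{-3}$. Let $n_0$ be the smallest excitation number that occurs in $K_B$. With $\mathrm e$ denoting Euler's number,

$$\mu(K_B)\le(1+\zeta)^{-\nu}\sum_{n\ge n_0}\binom\nu n\zeta^n\le\mathrm e^{-n_0}\Big(\frac{1+\mathrm e\zeta}{1+\zeta}\Big)^\nu\le\exp\big[(\mathrm e-1)\zeta\nu-n_0\big].$$

Comparing this with Eq. (S5) gives

$$n_0\le\nu\big[(\mathrm e-1)\zeta+1/\Delta\big].$$

Since $6(\mathrm e-1)<11$, for large $d$ the cube has a multiplet with

$$2S\ge\nu-2n_0\ge\nu\,(1-11\ln d/d).$$

The spin $S$ is an integer because $\nu$ is even. Products of $S^x$ eigenstates from these multiplets realize all the energies in Eq. (11).

**Width of the spectrum.** For each site $x$, let $Y_x=\frac1d\sum_yX_y$, where the sum runs over the $d$ neighbors of $x$ in its cube. In any state that obeys the blockade,

$$\langle H\rangle=\sum_x\langle X_x\rangle=\frac12\sum_x\langle X_x+Y_x\rangle.$$

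Each term is at most the largest eigenvalue $\lambda$ of $X_x+Y_x$, projected onto the space in which $x$ blockades these $d$ neighbors.

If $\lambda\le1$, Eq. (12) follows at once. If $\lambda>1$, then $\lambda-Y_x$ is invertible, and the eigenvalue equation reduces to

$$\lambda=\big\langle(\lambda-Y_x)^{-1}\big\rangle_0,$$

where $\langle\cdot\rangle_0$ is taken with all neighbors empty. In that state, $Y_x$ has a symmetric distribution on $[-1,1]$ with variance $1/d$. Therefore

$$1=\Big\langle\frac1{\lambda^2-Y_x^2}\Big\rangle_0\le\frac1{\lambda^2}+\frac{1}{d\,\lambda^2(\lambda^2-1)}.$$

This gives $(\lambda^2-1)^2\le1/d$. Since the spectrum of $H$ is symmetric, Eq. (12) follows.
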